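\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Ricci flow from a measure]{A short construction of the Ricci flow starting from a measure on a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Topping and Yin that every nontrivial nonatomic Radon measure on a Riemann surface is the initial volume measure of a complete Ricci flow. The proof includes the full existence time, the volume formula and the strong convergence away from the singular part. The flow is obtained as a single limit of Dirichlet problems. No earlier result about Ricci flow on noncompact surfaces, or with rough initial data, is used.
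\end{abstract}

\maketitle

\section{Introduction}

Topping and Yin \cite{TY2} showed that a measure on a Riemann surface can serve as initial data for a complete Ricci flow, provided it has no atoms. Their construction builds on a substantial theory of flows on noncompact surfaces, which raises a question:
\begin{quote}
\em Can the flow be constructed directly, on every Riemann surface and for its whole lifetime, from classical parabolic theory on compact domains?
\end{quote}
We show that it can. Throughout, a \emph{conformal Ricci flow} is a family of metrics $g(t)$ in the conformal class of the surface that solves $\partial_t g=-2K_g\,g$, where $K_g$ is the Gauss curvature. The volume measure of $g$ is denoted by $\mu_g$, and $\weakto$ means convergence against compactly supported continuous functions.

\begin{theorem}[Main existence theorem, {\cite[Theorem 1.2]{TY2}}]\label{main}
Let $\mu\neq0$ be a nonnegative Radon measure without atoms on a connected Riemann surface $M$. Put
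\[
T:=\begin{cases}
\mu(M)/4\pi&\text{for }M=\C,\\
\mu(M)/8\pi&\text{for }M=S^2,\\
\infty&\text{for every other }M.
\end{cases}
\]
Then $M$ carries a smooth conformal Ricci flow $g(t)$, $t\in(0,T)$, such that:
\begin{enumerate}
\item[(i)] every $g(t)$ is complete;
\item[(ii)] $\mu_{g(t)}\weakto\mu$ as $t\downarrow0$;
\item[(iii)] if $T<\infty$, then $\Vol_{g(t)}(M)=(1-\frac tT)\mu(M)$ for all $t\in(0,T)$;
\item[(iv)] $\mu_{g(t)}\to\mu$ in $L^1_{loc}(\Omega)$ as $t\downarrow0$, where $\Omega$ is the complement of the support of the singular part of $\mu$.
\end{enumerate}
\end{theorem}

To interpret (iv), take any smooth conformal metric $g_0$, and write $g(t)=u(t)g_0$ and $\mu=u_0\mu_{g_0}+\mu_{sing}$. The claim is that $u(t)\to u_0$ in $L^1_{loc}(\Omega)$. If $\mu_{sing}=0$, then $\Omega=M$.

The proof in \cite{TY2} approximates by the instantaneously complete flows of Giesen and Topping \cite{GT}. It controls them using the $L^1$--$L^\infty$ estimate of \cite{TY1}, Chen's curvature bound \cite{Chen}, Yau's Schwarz lemma, an $L^1$ estimate from \cite{Top} and a Harnack inequality adapted from \cite{DDD}. The lower bounds are proved on the universal cover, separately for the disc, the plane and the sphere. This gives a flow for a short time, which is then extended using \cite{GT} and the uniqueness theorem of \cite{Top}. We know of no other proof in this generality.

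None of those results is needed here. We choose a complete background metric $g_0$ that is hyperbolic outside a compact set, and solve for the conformal factor $u$ on large compact domains, with boundary values $1+2t$. The pointwise estimates all come from the function
\[
w(t)=\int_0^t\log\frac{u(s)}{2s}\,ds .
\]
Comparison with the Poincar\'e metric of a small disc bounds $w$, and then $u$, from above. The negative part of $w$ is subharmonic wherever $g_0$ is hyperbolic, and this forbids collapse before time $T$. The resulting bound $u\geq\ep t$ is \emph{global} in space and holds up to \emph{any} time less than $T$. So completeness is immediate and there is no flow to extend. The estimates are the same for every conformal type.

Apart from uniformisation and basic potential theory, we use three classical facts. The first concerns the equation \eqref{flow} for the conformal factor, on a compact surface with smooth, possibly empty, boundary.
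\begin{enumerate}
\item[(F1)] Smooth positive solutions that are ordered on the parabolic boundary are ordered everywhere. Smooth positive compatible initial and Dirichlet data generate a smooth solution, which continues as long as it stays between two positive constants. Local positive upper and lower bounds give interior bounds on all derivatives. See \cite[Chapters III--V]{LSU}.
\item[(F2)] On a closed surface, the Ricci flow from a smooth metric $g$ exists for as long as its volume, which is $\Vol_g(M)-2t\int_M K_g\,d\mu_g$, is positive \cite{Ham}.
\item[(F3)] Kato's inequality $\Delta|f|\geq\sgn(f)\Delta f$ holds weakly for smooth $f$ \cite{Kato}.
\end{enumerate}

Several of the ideas come from earlier work. Up to normalisation, $w$ is the increment of the potential used by Guedj and Zeriahi \cite{GZ} on closed K\"ahler manifolds, and in \cite{TY1,TY3} on surfaces. Our upper bound follows the two-step scheme of \cite{TY1}, itself based on \cite{GZ}, and uses the Jensen argument of Brezis and Merle \cite{BM}. We shorten it by dispensing with the auxiliary complete flows and the noncompact maximum principle. Dirichlet approximation is a standard tool for logarithmic diffusion, and Hsu \cite{Hsu} used it to reprove parts of the smooth theory. Smaller debts are noted where they arise. What we believe to be new is the truncation argument in Proposition \ref{lower}, together with the choice of background and boundary values that makes it work.

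\begin{remark}[Related results]
The flow in Theorem \ref{main} is unique \cite{TY3}, so ours coincides with that of \cite{TY2}. Peachey and Topping \cite{PT} proved a converse to the theorem. Measures with atoms on closed surfaces are studied by Di Nezza, Guedj and Lu \cite{DGL}. We do not use these results.
\end{remark}

\section{Pointwise bounds for approximating Ricci flows}

\subsection{The setting}

Fix $M$, $\mu$ and $T$ as in Theorem \ref{main}. We choose a complete conformal metric $g_0$, with curvature $K_0$, and a compact set $Z\subset M$ such that
\[
K_0=-1\quad\text{on }M\setminus Z.
\]
If $M$ is closed, take any $g_0$ and $Z=M$. If $M$ is noncompact and covered by the disc, take the hyperbolic metric and $Z=\emptyset$. By uniformisation, only $\C$ and $\C\setminus\{0\}$ remain. There we let $g_0$ equal the cusp metric $|dz|^2/(|z|\log|z|)^2$ near each end.

From now on, $\Delta$ and $\nabla$ refer to $g_0$, and integrals over subsets of $M$ are taken against $\mu_0:=\mu_{g_0}$ unless another measure is shown. By Gauss--Bonnet, $\int_MK_0$ is $4\pi$ for $S^2$ and $2\pi$ for $\C$. In all other cases it lies in $[-\infty,0]$. Hence
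\begin{equation}\label{time}
2t\int_MK_0<\mu(M)\qquad\text{for all }t\in(0,T).
\end{equation}
The metrics $u(t)g_0$ form a Ricci flow exactly when
\begin{equation}\label{flow}
\partial_tu=\Delta\log u-2K_0 .
\end{equation}

If $M$ is closed, put $M_i=M$. Otherwise let $M_i$ be an exhaustion of $M$ by compact domains with smooth boundary, each contained in the interior of the next, with $Z$ in the interior of $M_1$. Until Section \ref{proofsec}, where we construct them, $u_i$ will denote any smooth positive solutions of \eqref{flow} on $M_i\times[0,T_i)$, with $\liminf T_i\geq T$, that satisfy:
\begin{enumerate}
\item[(A1)] the initial data $a_i:=u_i(0)$ obey $a_i\mu_0\weakto\mu$;
\item[(A2)] $t\mapsto u_i(x,t)/t$ is nonincreasing for each $x$;
\item[(A3)] $u_i>2t$ on $\partial M_i$.
\end{enumerate}
Local bounds for this sequence are understood to hold for all large $i$, where `large' may depend on the compact set and the time considered. Define
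\[
w_i(t):=\int_0^t\log\frac{u_i(s)}{2s}\,ds .
\]
Integrating \eqref{flow} in time gives
\begin{equation}\label{lapw}
\Delta w_i(t)=u_i(t)-a_i+2tK_0 .
\end{equation}
By (A2) the integrand defining $w_i$ is nonincreasing, so
\begin{equation}\label{uw}
u_i(t)\leq 2t\,e^{w_i(t)/t}.
\end{equation}

\subsection{Upper bounds}

Let $B$ be the unit disc, $\Delta_e$ the Euclidean Laplacian, and $h=4(1-|z|^2)^{-2}$ the Poincar\'e conformal factor, so that $\Delta_e\log h=2h$. The next lemma says that a flow can exceed $2th$, on logarithmic average in time, only by an amount fixed by its initial potential.

\begin{lemma}\label{disc}
Let $v$ be a smooth positive solution of $\partial_tv=\Delta_e\log v$ on $\overline B\times[0,\tau]$. Then throughout $B$,
\[
\int_0^\tau\log\frac{v(s)}{2sh}\,ds\leq P,\qquad\text{where}\quad
P(z):=\frac1{2\pi}\int_B\log\frac2{|z-y|}\,v(y,0)\,dy .
\]
\end{lemma}

\begin{proof}
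We have $P\geq0$ and $\Delta_eP=-v(0)$ in $B$. So $F(t):=\int_0^t\log\frac{v(s)}{2sh}\,ds-P$ satisfies
\[
F(0)\leq0,\qquad \partial_tF=\log\frac v{2th},\qquad \Delta_eF=v-2th .
\]
Since $\log x\leq\sqrt x$ and $v$ is bounded, we also have $F\leq Ch^{-1/2}$, and this tends to zero at $\partial B$. If $F-\delta t$ were positive somewhere, for some $\delta>0$, it would therefore attain its maximum in $B\times(0,\tau]$. At that point $\partial_tF>0$, so $v>2th$, so $\Delta_eF>0$. This is impossible at a maximum. Hence $F\leq0$.
\end{proof}

We apply the lemma twice, first to reach $L^2$ and then to reach $L^\infty$. This is the only place where the absence of atoms is used. A \emph{coordinate disc} will mean a copy of $B$ in a chart that extends beyond $\overline B$.

\begin{proposition}\label{upper}
For each $t\in(0,T)$, the sequence $e^{w_i(t)/t}$ is bounded in $L^2_{loc}(M)$, and the sequence $u_i(t)$ is bounded in $L^\infty_{loc}(M)$.
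\end{proposition}

\begin{proof}
As $\mu$ has no atoms, each point is the centre of a coordinate disc $B$ with $\mu(\overline B)<\pi t$. Write $g_0=\lambda|dz|^2$ there, so that $v:=\lambda u_i$ solves $\partial_tv=\Delta_e\log v$. By (A1), $m:=\int_Bv(y,0)\,dy\leq\pi t$ for large $i$. Jensen's inequality for the probability measure $v(y,0)\,dy/m$ then gives
\[
e^{2P(z)/t}\leq\int_B\frac2{|z-y|}\,\frac{v(y,0)}m\,dy,
\qquad\text{and so}\qquad
\int_Be^{2P/t}\,dz\leq8\pi .
\]
Lemma \ref{disc} says that $e^{w_i(t)/t}\leq(h/\lambda)\,e^{P/t}$, which proves the first claim.

Now put $\tau=t/2$. By \eqref{uw} and the first claim at time $\tau$, the sequence $u_i(\tau)$ is bounded in $L^2_{loc}$. On any coordinate disc, apply Lemma \ref{disc} to $s\mapsto v(\tau+s)$. The new potential $P$ is bounded independently of $i$, by Cauchy--Schwarz. By (A2), $v(\tau+s)/s$ is nonincreasing in $s$, so the lemma gives $v(t)\leq t\,h\,e^{P/\tau}$.
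\end{proof}

\subsection{Lower bounds}

We show that if the flows degenerate at a single point, then slightly later they have collapsed everywhere, and that such a collapse would require more mass to disappear than \eqref{time} allows. Step 1 below is Ahlfors' proof of the Schwarz lemma \cite{Ahl}. Step 2 is a qualitative substitute for the Harnack inequality of \cite{DDD,TY2}, whose proof also averages in time.

\begin{proposition}\label{lower}
For each $t\in(0,T)$ we have $\displaystyle\liminf_{i\to\infty}\,\min_{M_i}u_i(t)>0$.
\end{proposition}

\begin{proof}
Suppose instead that, along a subsequence, $u_i(t)$ has minimum points $x_i$ with $u_i(x_i,t)\to0$. Fix $\tau\in(t,T)$.

\smallskip\noindent
{\bf Step 1: The points $x_i$ lie in $Z$.}
At an interior minimum outside $Z$, \eqref{flow} and (A2) give
\[
0\leq\Delta\log u_i=\partial_tu_i-2\leq\frac{u_i}t-2,
\]
so $u_i\geq2t$ there. The same holds on $\partial M_i$ by (A3). Thus $x_i\in Z$ for large $i$, and we may assume that $x_i$ converges.

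\smallskip\noindent
{\bf Step 2: The degeneration spreads.}
Let $f_i:=w_i(\tau)-w_i(t)$. By (A2),
\begin{equation}\label{sandwich}
(\tau-t)\log\frac{u_i(\tau)}{2\tau}\leq f_i\leq(\tau-t)\log\frac{u_i(t)}{2t}.
\end{equation}
So $f_i(x_i)\to-\infty$. By Proposition \ref{upper}, $f_i$ is locally bounded above, and $\Delta f_i=u_i(\tau)-u_i(t)+2(\tau-t)K_0$ is locally bounded, both uniformly in $i$. On each coordinate disc, $f_i$ is therefore a uniformly bounded Newtonian potential plus a harmonic function that is uniformly bounded above. Harnack's inequality, applied along chains of discs, shows that $f_i\to-\infty$ locally uniformly on $M$. By \eqref{sandwich} and the first part of Proposition \ref{upper},
\begin{equation}\label{collapse}
u_i(\tau)\to0\qquad\text{and}\qquad
w_i(\tau)_+\leq t\,e^{f_i/t}\,e^{w_i(t)/t}\to0\qquad\text{in }L^1_{loc}(M).
\end{equation}

\smallskip\noindent
{\bf Step 3: Collapse costs too much mass.}
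By \eqref{time} there is $\chi\in C_c^\infty(M,[0,1])$, equal to $1$ near $Z$, with
\begin{equation}\label{chi}
\int_M\chi\,d\mu>2\tau\int_M\chi K_0 .
\end{equation}
Take $i$ so large that $\supp\chi$ lies in the interior of $M_i$, and write $w:=w_i(\tau)=w_+-w_-$. By (A3), $w>0$ on $\partial M_i$, so $w_-$ vanishes near $\partial M_i$. At a point outside $Z$ where $w\leq0$, \eqref{uw} gives $u_i(\tau)\leq2\tau$, and then \eqref{lapw} gives $\Delta w<0$. By (F3),
\[
\Delta w_-=\tfrac12\Delta(|w|-w)\geq\tfrac12(\sgn w-1)\Delta w\geq0
\]
weakly outside $Z$. Since $1-\chi$ is nonnegative and vanishes near $Z$, it follows that $\int_{M_i}w_-\Delta(1-\chi)\geq0$. Testing \eqref{lapw} against $\chi$ now yields
\[
\int_{M_i}\chi\,\big(u_i(\tau)-a_i+2\tau K_0\big)
=\int_{M_i}w_+\Delta\chi+\int_{M_i}w_-\Delta(1-\chi)
\geq\int_{M_i}w_+\Delta\chi .
\]
Let $i\to\infty$. By \eqref{collapse} and (A1) we obtain $-\int_M\chi\,d\mu+2\tau\int_M\chi K_0\geq0$, contradicting \eqref{chi}.
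\end{proof}

\section{$L^1$ bounds for approximating Ricci flows}

Fix $\tau\in(0,T)$. By Proposition \ref{lower} and (A2) there is $\ep>0$ such that, for large $i$,
\begin{equation}\label{global}
u_i\geq\ep t,\quad\text{and hence}\quad|\log u_i|\leq\sqrt{u_i}+|\log\ep t|,\qquad\text{on }M_i\times(0,\tau].
\end{equation}
With this in hand, a cut-off argument in the style of Herrero and Pierre \cite{HP} controls the mass down to time zero.

\begin{lemma}\label{mass}
Let $\eta\in C_c^\infty(M,[0,1])$ satisfy $4|\Delta\eta|+12|\nabla\eta|^2\leq A$. Then for large $i$ and all $t\in(0,\tau]$,
\begin{equation}\label{massbd}
\int_M\eta^4u_i(t)\leq e^\tau\int_M\eta^4a_i+C\mu_0(\supp\eta),
\end{equation}
where $C$ depends only on $A$, $\ep$, $\tau$ and $\sup|K_0|$. Consequently, for each compact $Q\subset M$ there is $C_Q$ such that, for large $i$ and all $t\in(0,\tau]$,
\begin{equation}\label{logbd}
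\int_Q|\log u_i(t)|\leq C_Q(1+|\log t|).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\Delta\eta^4|\leq A\eta^2$, so \eqref{global} gives
$|\Delta\eta^4|\,|\log u_i|\leq\eta^4u_i+A^2+A|\log\ep t|$. Therefore
\[
\frac d{dt}\int_M\eta^4u_i=\int_M\big(\Delta\eta^4\,\log u_i-2K_0\eta^4\big)
\leq\int_M\eta^4u_i+C\mu_0(\supp\eta)(1+|\log t|).
\]
As $\log t$ is integrable at $0$, Gronwall's inequality gives \eqref{massbd}. For \eqref{logbd}, choose $\eta=1$ on $Q$ and combine \eqref{massbd}, (A1) and \eqref{global}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proofsec}

\subsection{Constructing the approximating flows}

Write $\mu=u_0\mu_0+\mu_{sing}$. Split $\mu$ by a partition of unity subordinate to a locally finite family of coordinate discs. Mollify each piece within its disc, at a scale tending to zero as $i\to\infty$, sum the resulting densities, and add $1/i$. This gives smooth positive functions $a_i$ on $M$ with
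\[
a_i\mu_0\weakto\mu\qquad\text{and}\qquad a_i\to u_0\ \text{ in }L^1_{loc}(\Omega).
\]
If $M$ is noncompact, we alter $a_i$ outside $M_{i-1}$ so that $a_i=1$ near $\partial M_i$. Neither limit is affected. Let $u_i$ solve \eqref{flow} on $M_i$ with
\[
u_i(0)=a_i,\qquad u_i=1+2t\quad\text{on }\partial M_i .
\]

If $M$ is closed, (F2) and \eqref{time} provide this solution up to a time $T_i$ with $\liminf T_i\geq T$. If $M$ is noncompact, the data are compatible to all orders, because $1+2t$ solves \eqref{flow} near $\partial M_i$. Solve $\Delta\phi=2K_0$ on $M_i$ with zero boundary values. Then $ce^\phi$ is a stationary solution of \eqref{flow} for every $c>0$, and on any bounded time interval $u_i$ is trapped between two such solutions. So (F1) gives $T_i=\infty$.

Properties (A1) and (A3) hold by construction. For (A2) we use the scaling argument of B\'enilan and Crandall \cite{BC}. If $\sigma>1$, then $\sigma u_i(t/\sigma)$ also solves \eqref{flow}, with larger initial and boundary values. Hence $\sigma u_i(t/\sigma)\geq u_i(t)$, which is (A2).

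\subsection{Extracting a complete limit flow}

Proposition \ref{upper}, (A2) and \eqref{global} give uniform positive upper and lower bounds for $u_i$ on each compact subset of $M\times(0,T)$. By (F1), a subsequence converges smoothly locally on $M\times(0,T)$ to a positive solution $u$ of \eqref{flow}. Put $g(t):=u(t)g_0$.

For each $\tau<T$, the estimates \eqref{global}, \eqref{massbd} and \eqref{logbd} pass to $u$, with $\mu$ in place of $a_i\mu_0$. In particular $g(t)\geq\ep t\,g_0$ for $t\leq\tau$. Since $g_0$ is complete, this proves (i).

\subsection{The initial data and the volume}

Test the equation for $u_i$ against $\psi\in C_c^\infty(M)$ and integrate in time. By \eqref{logbd} and dominated convergence in $s$, we may let $i\to\infty$ to obtain
\begin{equation}\label{weak}
\int_M\psi\,u(t)-\int_M\psi\,d\mu+2t\int_M\psi K_0=\int_0^t\!\!\int_M\Delta\psi\,\log u(s)\,ds .
\end{equation}
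By \eqref{logbd} again, the right-hand side tends to zero as $t\downarrow0$. The local mass bound \eqref{massbd} extends the convergence $\int_M\psi\,u(t)\to\int_M\psi\,d\mu$ from smooth to continuous compactly supported $\psi$. This proves (ii).

If $T<\infty$, then $\mu(M)=2T\int_MK_0$ is finite, and (iii) is the identity \eqref{weak} with $\psi\equiv1$. On $S^2$ this choice is allowed. On $\C$ we justify it as follows. The metric $g_0$ has finite area, and $\rho:=\log\log|z|$ satisfies $|\nabla\rho|=1$ and $\Delta\rho=-1$ near infinity. Composing $\rho-k$ with a fixed cut-off function gives compactly supported $\eta_k\uparrow1$ with $|\nabla\eta_k|$ and $|\Delta\eta_k|$ bounded independently of $k$. By \eqref{massbd} with $\eta=\eta_k$, the integral $\int_Mu(t)$ is bounded for $t\in(0,\tau]$. By \eqref{global}, $\log u$ is then integrable on $M\times(0,\tau)$. Now take $\psi=\eta_k$ in \eqref{weak}. Since $\Delta\eta_k\to0$ pointwise, dominated convergence gives (iii).

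\subsection{Strong convergence off the singular support}

This step is a variant of the local $L^1$ comparison in \cite[Section 4.5]{TY2}, with a fixed function in place of a second flow. Let $f$ be smooth and positive on $M$. The functions $u_i-f$ and $\log(u_i/f)$ have the same sign, so \eqref{flow} and (F3) give, weakly,
\[
\partial_t|u_i-f|\leq\Delta|\log(u_i/f)|+|\Delta\log f-2K_0| .
\]
Test against a nonnegative $\psi\in C_c^\infty(\Omega)$ and use \eqref{logbd}. For $t\leq\tau$ and large $i$ we find
\[
\int_M\psi\,|u_i(t)-f|\leq\int_M\psi\,|a_i-f|+C\int_0^t(1+|\log s|)\,ds,
\]
with $C$ independent of $i$ and $t$. Let $i\to\infty$ and then $t\downarrow0$. By the triangle inequality,
\[
\limsup_{t\downarrow0}\int_M\psi\,|u(t)-u_0|\leq2\int_M\psi\,|u_0-f| .
\]
Taking $f=a_j$ and $j\to\infty$ proves (iv), and with it Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Ahl} L.~V. Ahlfors, \emph{An extension of Schwarz's lemma.} Trans. Amer. Math. Soc. {\bf 43} (1938), 359--364.

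\bibitem{BC} Ph. B\'enilan and M.~G. Crandall, \emph{Regularizing effects of homogeneous evolution equations.} In: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

\bibitem{BM} H. Brezis and F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions.} Comm. Partial Differential Equations {\bf 16} (1991), 1223--1253.

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow.} J. Differential Geom. {\bf 82} (2009), 363--382.

\bibitem{DDD} S.~H. Davis, E. DiBenedetto and D.~J. Diller, \emph{Some a priori estimates for a singular evolution equation arising in thin-film dynamics.} SIAM J. Math. Anal. {\bf 27} (1996), 638--660.

\bibitem{DGL} E. Di Nezza, V. Guedj and C.~H. Lu, \emph{Geometric smoothing by the K\"ahler-Ricci flow.} arXiv:2607.08325.

\bibitem{GT} G. Giesen and P.~M. Topping, \emph{Existence of Ricci flows of incomplete surfaces.} Comm. Partial Differential Equations {\bf 36} (2011), 1860--1880.

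\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Regularizing properties of the twisted K\"ahler-Ricci flow.} J. Reine Angew. Math. {\bf 729} (2017), 275--304.

\bibitem{Ham} R.~S. Hamilton, \emph{The Ricci flow on surfaces.} Contemp. Math. {\bf 71} (1988), 237--262.

\bibitem{HP} M.~A. Herrero and M. Pierre, \emph{The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$.} Trans. Amer. Math. Soc. {\bf 291} (1985), 145--158.

\bibitem{Hsu} S.-Y. Hsu, \emph{Another proof of Ricci flow on incomplete surfaces with bounded above Gauss curvature.} arXiv:1011.2388.

\bibitem{Kato} T. Kato, \emph{Schr\"odinger operators with singular potentials.} Israel J. Math. {\bf 13} (1972), 135--148.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type.} Transl. Math. Monogr. {\bf 23}, Amer. Math. Soc., 1968.

\bibitem{PT} L.~T. Peachey and P.~M. Topping, \emph{All two-dimensional expanding Ricci solitons.} arXiv:2307.05306.

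\bibitem{Top} P.~M. Topping, \emph{Uniqueness of instantaneously complete Ricci flows.} Geom. Topol. {\bf 19} (2015), 1477--1492.

\bibitem{TY1} P.~M. Topping and H. Yin, \emph{Sharp decay estimates for the logarithmic fast diffusion equation and the Ricci flow on surfaces.} Ann. PDE {\bf 3} (2017). arXiv:1512.04980.

\bibitem{TY2} P.~M. Topping and H. Yin, \emph{Smoothing a measure on a Riemann surface using Ricci flow.} Ars Inveniendi Analytica (2024), Paper No.~4, 28 pp. arXiv:2107.14686.

\bibitem{TY3} P.~M. Topping and H. Yin, \emph{Uniqueness of Ricci flows from nonatomic Radon measures on Riemann surfaces.} Proc. Lond. Math. Soc. (3) {\bf 128} (2024), Paper No.~e12600.

\end{thebibliography}

\end{document}
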